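\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\de}{\partial}
\newcommand{\K}{K\"{a}hler}
\newcommand{\Sz}{Szeg\H{o}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Finite TYCZ expansions on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(L,h)$ be a quantization of a compact \K\ manifold $(M,g)$ whose
Kempf distortion function $T_{mg}$ is, for large $m$, a finite sum of
powers of $m$. We prove that $h$ is algebraic, that Calabi's diastasis
has a single critical point, and that the Bochner coordinates at any
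point are birational. In particular $M$ is a rational variety. Loi,
Mossa and Zuddas conjectured that such a quantization is regular. We
prove this for \K--Einstein metrics in every dimension. We also prove it
for all compact surfaces, with no assumption on curvature or symmetry:
only $\CP^2$ and $\CP^1\times\CP^1$ occur, with their homogeneous metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n\geq1$,
and let $(L,h)$ be a quantization of a \K\ metric $g$ on $M$. Thus $L$ is
a holomorphic line bundle and, if $h=e^{-\phi}$ in a local frame, the \K\
form is $\omega=\frac{i}{2\pi}\de\bar\de\phi$. Put $dV=\omega^n/n!$. An
orthonormal basis $\{s_j\}$ of $H^0(L^m)$ with respect to $h^m$ and $dV$
defines the reproducing kernel and the \emph{Kempf distortion function}
\[
K_m(p,\bar q)=\sum_j s_j(p)\otimes\ov{s_j(q)},\qquad
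T_{mg}(p)=\sum_j|s_j(p)|^2_{h^m}.
\]
The kernel $K_m$ is a holomorphic section of $(L\boxtimes\bar L)^m$ over
$M\times\bar M$, where $\bar M$ is the conjugate manifold. Catlin
\cite{Cat} and Zelditch \cite{Zel} established the
\emph{Tian--Yau--Catlin--Zelditch (TYCZ) expansion}
\begin{equation}\label{tycz}
T_{mg}(p)\sim\sum_{j\geq0}a_j(p)\,m^{n-j},\qquad a_0=1.
\end{equation}
By Lu \cite{Lu}, each $a_j$ is a universal linear combination of complete
contractions of the curvature and its covariant derivatives.

Viewing sections of $L^m$ as functions on $L^*$, one obtains the \Sz\
kernel of the unit disc bundle of $L^*$ as $\mathcal S=\sum_{m\geq0}K_m$.
Lu and Tian \cite{LT} showed that if the boundary singularity of
$\mathcal S$ has no log-term, then $a_j=0$ for $j>n$. The converse was
recently proved by Palmieri and Shen \cite{PS} and by Ebenfelt, Xiao and
Xu \cite{EXX}, who also treat noncompact manifolds.

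Loi, Mossa and Zuddas \cite{LMZ} considered the case in which
\eqref{tycz} is an exact identity with finitely many terms. We shall say
that the TYCZ expansion is \emph{finite} if there are integers $N\geq n$
and $m_0\geq1$ and a nonempty open set $U\subset M$ such that
\begin{equation}\label{finite}
T_{mg}(p)=\sum_{j=0}^Na_j(p)\,m^{n-j},\qquad p\in U,\quad m\geq m_0.
\end{equation}
The condition in \cite{LMZ} is that $T_{mg}$ be a Laurent polynomial in
$m$ on all of $M$. It implies \eqref{finite}, by uniqueness of asymptotic
expansions.

The main theorem of \cite{LMZ} states that a finite expansion is a
polynomial in $m$ and that the log-term of $\mathcal S$ vanishes. The
log-term is a local invariant. It vanishes for every compact locally
homogeneous metric \cite[Corollary 3]{EXX}, for instance on flat tori and
on ball quotients. Our first result shows that finiteness has much
stronger, global consequences. We refer to \cite{Cal} for the diastasis
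and the Bochner coordinates, which are recalled in Section \ref{sec1}.

\begin{theor}\label{main}
Let $(L,h)$ be a quantization of a compact \K\ manifold $(M,g)$ with
finite TYCZ expansion. Then \eqref{finite} holds on all of $M$, and:
\begin{itemize}
\item[(i)] $h^{-1}$ is the restriction to the diagonal of a holomorphic
section $H$ of $L\boxtimes\bar L$. If no negative power of $m$ occurs in
\eqref{finite}, the \Sz\ kernel is rational; more precisely,
$(1-H)^{n+1}\mathcal S$ is a regular function on $L^*\times\ov{L^*}$.
\item[(ii)] For every $p\in M$, the diastasis $D_p$ is a smooth
exhaustion of the complement of the ample divisor
$Y_p=\{H(\cdot,\bar p)=0\}$, and $p$ is its only critical point. Hence
$M\setminus Y_p$ is diffeomorphic to $\R^{2n}$.
\item[(iii)] For every $p\in M$, the Bochner coordinates at $p$ extend
to a birational morphism $M\setminus Y_p\to\C^n$. In particular $M$ is a
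rational variety, and is simply connected.
\end{itemize}
\end{theor}

Following Cahen, Gutt and Rawnsley \cite{CGR}, a quantization is called
\emph{regular} if $T_{mg}$ is constant on $M$ for all large $m$. By
Riemann--Roch its TYCZ expansion is then finite. For regular
quantizations part (i) is essentially contained in \cite{CGR} and
\cite{ALZ}; see \cite{EZ} for Hermitian symmetric spaces. To our
knowledge, parts (ii) and (iii) are new even in the regular case.

It is conjectured in the introduction of \cite{LMZ} that, on a compact
manifold, a finite TYCZ expansion forces the quantization to be regular.
An example given there shows that compactness is needed. Our second
result proves the conjecture for Einstein metrics.

\begin{theor}\label{einstein}
A quantization of a compact \K--Einstein manifold has finite TYCZ
expansion if and only if it is regular. In that case the Bochner
coordinates at any point $p$ give an isomorphism of algebraic varieties
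$M\setminus Y_p\cong\C^n$.
\end{theor}

The classification results in \cite{LMZ} concern complete curves, and
complete surfaces having both constant scalar curvature and a radial
potential on a dense set. Our third result removes both assumptions for
compact surfaces. It also covers two families in higher dimension.

\begin{theor}\label{class}
Let $M$ be a compact complex surface, a projective space or a smooth
quadric. A quantization of a \K\ metric $g$ on $M$ has finite TYCZ
expansion if and only if $(M,g)$ is holomorphically isometric to one of
the following, where $k,k_1,k_2$ are positive integers:
\begin{itemize}
\item[(a)] $(\CP^n,kg_{FS})$;
\item[(b)] $(\CP^1\times\CP^1,k_1g_{FS}\oplus k_2g_{FS})$;
\item[(c)] the quadric $\{\sum Z_j^2=0\}\subset\CP^{n+1}$, $n\geq3$, with
the restriction of $kg_{FS}$.
\end{itemize}
All these quantizations are regular.
\end{theor}

Caib\u{a}r and Loi \cite{CL} recently classified the compact projectively
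induced \K--Einstein surfaces. Their theorem contains the special case of
Theorem \ref{class} in which $n=2$ and $g$ is assumed to be both Einstein
and regular. The rigidity theorems of \cite{LPZ} and \cite{LS} for
Hermitian symmetric spaces assume only the vanishing of a log-term, but
they concern metrics close to the symmetric one. For $M=\CP^2$ see also
\cite[Remark 2]{LMZ}. We do not settle the conjecture for general
non-Einstein metrics in dimension $n\geq3$.

\begin{remark}
We do not use \cite[Theorem 1.1]{LMZ}, and we allow negative powers of
$m$ throughout. The reason is that its proof in the arXiv version rests
on Lemma 2.1 there, according to which $(1-t)^{n+1}\sum t^mT_{mg}(p)$ has
bounded derivatives on $(0,1)$ whenever \eqref{tycz} holds. This fails if
$a_{n+1}(p)\neq0$. In Theorems \ref{einstein} and \ref{class}, the
absence of negative powers follows from regularity.
\end{remark}

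Theorem \ref{main} is proved in Section \ref{sec1}. Section \ref{sec2}
turns the reproducing property of an Einstein metric into an identity of
formal differential operators, and Section \ref{sec3} studies the divisor
of $H$. Theorems \ref{einstein} and \ref{class} are deduced in Section
\ref{sec4}, the former by reduction to positive characteristic.

\section{The proof of Theorem \ref{main}}\label{sec1}

In Sections \ref{sec1}--\ref{sec3} we assume \eqref{finite}. We write
$(z,w)$ for local holomorphic coordinates on $M\times\bar M$; near the
diagonal they are chosen so that the diagonal is $w=\bar z$. We often use
the fact that a meromorphic section on $M\times\bar M$ is determined by
its restriction to an open piece of the diagonal.

The proof rests on three lemmata. The first uses Hankel determinants, as
in Kronecker's rationality criterion for power series.

\begin{lem}\label{hankel}
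There is a holomorphic section $H$ of $L\boxtimes\bar L$ which equals
$h^{-1}$ on the diagonal. The functions $a_0,\dots,a_N$ extend to regular
functions on the affine variety $X=\{H\neq0\}\subset M\times\bar M$, and
on $X$
\begin{equation}\label{kernel}
K_m=P_mH^m\quad(m\geq m_0),\qquad\text{where }
P_s=\sum_{j=0}^Na_js^{n-j}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $L$ is trivial on $U$. Put $Q_m=m^{N-n}K_m$. On the
diagonal of $U$ we have $Q_m=e^{m\phi}F(m)$ for $m\geq m_0$, where $F$ is
a monic polynomial of degree $N$ whose coefficients are functions on $U$.
Hence
\begin{equation}\label{rec}
Q_{m+N+1}+\sum_{i=0}^{N}\binom{N+1}{i}(-e^\phi)^{N+1-i}Q_{m+i}=0
\end{equation}
there. The determinant $\Delta=\det(Q_{m_0+i+j})_{0\leq i,j\leq N}$ is a
global holomorphic section of $(L\boxtimes\bar L)^d$, with
$d=(N+1)(m_0+N)$. Taking successive differences of rows and of columns
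turns $(F(m_0+i+j))$ into an antitriangular matrix with $N!$ on the
antidiagonal. So $\Delta=\pm(N!)^{N+1}e^{d\phi}$ on the diagonal of $U$.

Regard \eqref{rec}, for $m_0\leq m\leq m_0+N$, as a linear system for the
coefficients of the $Q_{m+i}$. Cramer's rule for the coefficient with
$i=N$ gives $e^\phi=\Delta'/\Delta$, where $\Delta'$ is a global
holomorphic section of $(L\boxtimes\bar L)^{d+1}$. The meromorphic
section $H=\Delta'/\Delta$ satisfies $\pm(N!)^{N+1}H^d=\Delta$, so it is
holomorphic.

By interpolation, on the diagonal of $U$ each $a_j$ is a linear
combination with constant coefficients of the functions $K_m/H^m$,
$m_0\leq m\leq m_0+N$. These are regular on $X$. This extends $a_j|_U$ to
$X$, and \eqref{kernel} follows.

Finally let $p\in M$ satisfy $H(p,\bar p)\neq0$. Both $T_{mg}(p)$ and
$P_m(p,\bar p)$ are asymptotic to $m^n$. Dividing \eqref{kernel} for
$m+1$ by \eqref{kernel} for $m$ gives $h(p)H(p,\bar p)=1$ in the limit.
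Such points are dense, so $H=h^{-1}$ on the whole diagonal. Comparison
with \eqref{tycz} shows that the extended functions agree with the $a_j$
on all of $M$.
\end{proof}

Being real on the diagonal, $H$ and the $a_j$ are Hermitian symmetric.
For $p\in M$, the choice of a unit vector in $L_p$ identifies
$H(\cdot,\bar p)$ with a section $\sigma_p\in H^0(L)$, whose zero set is
$Y_p$. Put
\[
\psi_p(x)=|\sigma_p(x)|_h^2
=\frac{|H(x,\bar p)|^2}{H(x,\bar x)H(p,\bar p)} .
\]
Then $D_p=-\log\psi_p$ is Calabi's \emph{diastasis}. It vanishes at $p$,
where it has a nondegenerate minimum. Moreover
\begin{equation}\label{strict}
\psi_p(x)<1\qquad\text{for }x\neq p.
\end{equation}
Indeed, for $x\notin Y_p$ the pointwise norm of $K_m(x,\bar p)$ is
$|P_m(x,\bar p)|\psi_p(x)^{m/2}$, and for $x\neq p$ this norm is
$O(m^{-\infty})$ (see \cite[Section 4.1]{MM}).

The next lemma extends the reproducing property to sections with poles
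along $Y_p$.

\begin{lem}\label{mean}
Let $f$ be a regular function on $M\setminus Y_p$. Let $s_0\geq1$ be such
that the functions $f(x)a_j(p,\bar x)\psi_p(x)^{s_0}$, $0\leq j\leq N$,
are bounded. Then
\begin{equation}\label{meaneq}
\int_{M\setminus Y_p}f(x)P_s(p,\bar x)\psi_p(x)^s\,dV(x)=f(p),
\qquad\operatorname{Re}s\geq s_0.
\end{equation}
\end{lem}

\begin{proof}
For large integers $m$ the section $f\sigma_p^m$ is holomorphic on $M$.
By \eqref{kernel}, its reproducing formula at $p$ is \eqref{meaneq} with
$s=m$. The difference of the two sides of \eqref{meaneq}, divided by
$s^n$, is bounded and continuous on $\operatorname{Re}s\geq s_0$ and
holomorphic in the interior. It vanishes at all large integers. These
violate the Blaschke condition, so it vanishes identically.
\end{proof}

\begin{lem}\label{crit}
The only critical point of $\psi_p$ on $M\setminus Y_p$ is $p$.
\end{lem}

\begin{proof}
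Suppose that $q\neq p$ is another one. Choose $b\geq1$ such that all the
functions $a_j(p,\bar x)\psi_p(x)^b$ are bounded. Put
$u=\sigma_q/\sigma_p$ and $\Psi=u^2\psi_p$, so that $|\Psi|=\psi_q\leq1$.
Lemma \ref{mean} applies with $f=u^{2m}$ and $s=s_0=m+b$, and gives
\begin{equation}\label{peak}
\int_{M\setminus Y_p}\Psi(x)^m\,P_{m+b}(p,\bar x)\,\psi_p(x)^b\,dV(x)
=\Psi(p)^m .
\end{equation}
By \eqref{strict} the right-hand side tends to $0$ as $m\to\infty$.

Both $\psi_p$ and $\psi_q$ are critical at $q$, hence so is
$|u|^2=\psi_q/\psi_p$. As $u$ is holomorphic and $u(q)\neq0$, we get
$du(q)=0$, and therefore $d\Psi(q)=0$. The real part of $-\log\Psi$ is
$D_q$. So the real $2n\times2n$ Hessian of $-\log\Psi$ at $q$ has
positive definite real part, and in particular is nondegenerate. Outside
any neighbourhood of $q$ we have $\sup|\Psi|<1$. Also
$P_{m+b}(p,\bar x)\psi_p^b=m^n\psi_p^b+O(m^{n-1})$ uniformly, and
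$\int|\Psi|^mdV=O(m^{-n})$. By stationary phase with complex phase
\cite[Theorem 7.7.5]{Hor}, the left-hand side of \eqref{peak} equals
\[
C\,\psi_p(q)^b\,\Psi(q)^m+O(m^{-1}),\qquad C\neq0.
\]
Since $|\Psi(q)|=1$, this does not tend to $0$, a contradiction.
\end{proof}

Let $Z\to M$ be the bundle of connections on $L$. This is the algebraic
affine bundle with local coordinates $(z,\xi)$, in which $\sum\xi_idz_i$
transforms like $\de\phi$ under changes of frame and of coordinates.
Consider the morphism over $M$
\[
\Phi:X\to Z,\qquad\Phi(z,w)=\bigl(z,\de_z\log H(z,w)\bigr).
\]
Its Jacobian is
\[
J(z,w)=\det\bigl(\de_{z_i}\de_{w_l}\log H\bigr),
\]
which is positive on the diagonal.

Given $p\in M$, take coordinates centred at $p$ with
$\de_i\bar\de_l\phi(p)$ the identity matrix, and use $\sigma_p$ as a
frame of $L$. Then $H(z,0)=H(0,w)=1$. The \emph{Bochner coordinates} at
$p$ are the functions
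\begin{equation}\label{bochner}
x\mapsto\de_{w_l}\log H(x,w)|_{w=0},\qquad l=1,\dots,n,
\end{equation}
which are regular on $M\setminus Y_p$. When they are used as coordinates,
\begin{equation}\label{normal}
H(z,w)=1+z\cdot w+
(\text{terms of degree $\geq2$ in $z$ and $\geq2$ in $w$}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{hankel} gives \eqref{finite} on $M$ and the first assertion of
(i). If $P_s$ is a polynomial in $s$, then for $m>m_0+n$ the component of
bidegree $(m,m)$ of $(1-H)^{n+1}\sum_lK_l$ is
$H^m\sum_i(-1)^i\binom{n+1}{i}P_{m-i}=0$. The finitely many other
components are regular functions. This proves (i).

By Lemma \ref{crit}, $D_p:M\setminus Y_p\to[0,\infty)$ is a proper
function whose only critical point is a nondegenerate minimum. Its
gradient flow shows that $M\setminus Y_p$ is diffeomorphic to $\R^{2n}$.
This proves (ii).

For $(p,\bar q)\in X$, the equality $\Phi(p,\bar q)=\Phi(p,\bar p)$ says
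exactly that $\de D_q(p)=0$. By (ii) it forces $q=p$. So each point
$\Phi(p,\bar p)$ has a single preimage. These points are Zariski dense in
$Z$, because $\Phi$ is a local biholomorphism along the diagonal. Now
$\Phi$ is a dominant morphism of irreducible varieties of the same
dimension, so every point of some Zariski open set has exactly $\deg\Phi$
preimages. Hence $\Phi$ is birational.

A generically injective local biholomorphism is injective. Thus $\Phi$ is
injective on $\{J\neq0\}$, a set which meets every fibre
$X_p=\{p\}\times\ov{(M\setminus Y_p)}$ of $X\to M$ (the bar denotes the
conjugate manifold). Therefore $\Phi:X_p\to\C^n$ is birational for every
$p$. By Hermitian symmetry its conjugate is the map \eqref{bochner}. This
proves (iii), since smooth projective rational varieties are simply
connected.
\end{proof}

\section{Einstein metrics and formal differential operators}\label{sec2}

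In this section we also assume that $g$ is Einstein. By analytic
continuation from the diagonal, there is a real constant $c$ such that
\begin{equation}\label{ke}
\de_{z_i}\de_{w_l}\log J=-c\,\de_{z_i}\de_{w_l}\log H
\end{equation}
as meromorphic tensors on $X$. The idea of studying projective Einstein
metrics through their Bochner coordinates goes back to Hulin \cite{Hu}.

\begin{lem}\label{iso}
The map $\Phi:X\to Z$ is an isomorphism. Hence the Bochner coordinates at
any point $p$ identify $M\setminus Y_p$ with $\C^n$.
\end{lem}

\begin{proof}
Suppose that $J$ vanishes on an irreducible hypersurface $E\subset X$,
and let $e$ be a reduced equation of $E$ near a general point. The
left-hand side of \eqref{ke} has a double pole along $E$, with
coefficient a nonzero multiple of $\de_{z_i}e\,\de_{w_l}e$. The
right-hand side is regular. So either $\de_ze$ or $\de_we$ vanishes
identically on $E$. The closure of $E$ is then the preimage of a
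hypersurface in one of the two factors, and so it meets the diagonal.
This is impossible, since the diagonal lies in $X$ and $J>0$ there.

Thus $J$ has no zeros, and $\Phi$ is an open immersion. Each $\Phi(X_p)$
is an affine open subset of $\C^n$, so its complement is empty or a
hypersurface. The complement of a hypersurface in $\C^n$ is not simply
connected, whereas $X_p$ is. Hence $\Phi$ is surjective.
\end{proof}

\begin{remark}
The variety $Z$ is the canonical extension of $M$ in the sense of Greb
and Wong. Lemma \ref{iso} shows that it is affine, so the tangent bundle
of $M$ is big by \cite[Proposition 4.2]{GW}.
\end{remark}

We now express algebraically the fact that the reproducing kernel is
inverse to the weight. This point of view is Kashiwara's \cite{Ka}, and
the change of variables below is a multiplicative form of the one in
\cite{BBS}. Its advantage is that all coefficients stay in one finitely
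generated ring. The Einstein condition enters as a shift of the
parameter, as it does in \cite[Theorem 3]{EXX}.

Fix $p$. Identify $M\setminus Y_p$ with $\C^n$ by the Bochner coordinates
$z$, and trivialize $L$ by $\sigma_p$. Near the origin,
$\log J+c\log H$ is the sum of a function of $z$ and a function of $w$,
by \eqref{ke}. It vanishes for $z=0$ and for $w=0$, by \eqref{normal}. So
\begin{equation}\label{JH}
J=H^{-c}\qquad\text{near }(0,0).
\end{equation}
By Lemma \ref{iso}, the ring of regular functions on
$X\cap(\C^n\times\bar M)$ is the polynomial ring $\C[z,\xi]$, where
$\xi=\de_z\log H$. Since sections of $L$ are polynomials in $z$, we get
\[
a_j\in\C[z,\xi],\qquad
\Theta:=\frac{H(z+y,w)}{H(z,w)}=1+y\cdot\xi+O(|y|^2)\in\C[z,\xi,y].
\]
Let $\Lambda\subset\C$ be the ring generated over $\Z$ by $c$ and by the
coefficients of $\Theta,a_0,\dots,a_N$. Let $\delta_i$ denote
$\de/\de z_i$ \emph{at fixed $w$}. These commuting derivations preserve
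$\Lambda[z,\xi]$, because
$\delta_i\xi_l=\de_{y_i}\de_{y_l}\log\Theta|_{y=0}$.

Assign each monomial of $\Theta-1$ to the first variable $y_i$ that
divides it. This gives
\[
\Theta=1+y\cdot\theta,\qquad\theta_i\in\Lambda[z,\xi,y],\qquad
\theta\equiv\xi\pmod y.
\]
The substitution $\xi\mapsto\theta$ is the identity modulo $y$, so
$\Lambda[z,\xi][[y]]=\Lambda[z,\theta][[y]]$. In this ring define
\[
\xi^+=\Theta^{-1}\de_y\Theta,\qquad
\mathcal J=\det\frac{\de\xi^+}{\de\theta},\qquad
v^+=v(z+y,\xi^+)\quad\text{for }v\in\Lambda[z,\xi].
\]
Here $\de_y$ is taken at fixed $(z,\xi)$, and $\de/\de\theta$ at fixed
$(z,y)$. Modulo $y$ we have $\mathcal J\equiv1$ and $v^+\equiv v$. If
$x=z+y$, then $(z,x,w)$ and $(z,y,\theta)$ are two coordinate systems near
the origin. In the first, $v^+$ is the value of $v$ at the point
$(x,w)\in X$, and for fixed $z$
\begin{equation}\label{jac}
J(x,w)\,dx\wedge dw=\mathcal J\,dy\wedge d\theta .
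\end{equation}

Put $[s]_k=(s-1)(s-2)\cdots(s-k)$, and note that
$1/[s]_k\in s^{-k}\Z[[s^{-1}]]$. For a power series
$A=\sum A_{\beta,\gamma}(z)y^\beta\theta^\gamma$ set
\[
I(A)=\sum_\gamma\frac{\gamma!\,A_{\gamma,\gamma}(z)}{[s]_{n+|\gamma|}},
\]
a formal series in $s^{-1}$. Let $d\lambda$ be Lebesgue measure. Since
$\pi^{-n}\int_{\C^n}|y^\gamma|^2(1+|y|^2)^{-s}d\lambda
=\gamma!/[s]_{n+|\gamma|}$, for convergent $A$ the series $I(A)$ is the
asymptotic expansion, as $s\to+\infty$, of
\begin{equation}\label{laplace}
\pi^{-n}\int_{|y|<\varepsilon}A(z,y,\bar y)\,(1+|y|^2)^{-s}\,d\lambda(y).
\end{equation}
For $u,v\in\Lambda[z,\xi]$ and $f\in\C[z]$ define
\[
B(u,v)f=I\bigl(u\,v^+\mathcal J\,f(z+y)\bigr).
\]
If $uv^+\mathcal J=\sum A_{\beta,\gamma}(z)y^\beta\theta^\gamma$, Taylor's
formula for $f$ gives
\begin{equation}\label{B}
B(u,v)=\sum_{\alpha,\beta}\frac{(\alpha+\beta)!}{\alpha!}\,
\frac{A_{\beta,\alpha+\beta}(z)}{[s]_{n+|\alpha|+|\beta|}}\;\de_z^\alpha .
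\end{equation}
This is a formal differential operator, possibly of infinite order, with
coefficients in $\Lambda[z][[s^{-1}]]$. The coefficients are determined
by its action on polynomials. We extend $I$ linearly and $B$ bilinearly
over Laurent polynomials in $s$.

\begin{prop}\label{pairing}
For $u,v\in\Lambda[z,\xi][s,s^{-1}]$ and $1\leq i\leq n$:
\begin{itemize}
\item[(a)] $B(z_iu,v)=z_i\circ B(u,v)$ and
$B((\delta_i+s\xi_i)u,v)=\de_i\circ B(u,v)$;
\item[(b)] $B(u,z_iv)=B(u,v)\circ z_i$ and
$B(u,(\delta_i-(s+c)\xi_i)v)=-B(u,v)\circ\de_i$;
\item[(c)] $B(P_s,1)=1$.
\end{itemize}
\end{prop}

\begin{proof}
The identities involving $z_i$ follow from the definition. For the others
we may assume that $z$ is near $0$, since the coefficient of each power
of $s$ is a polynomial in $z$.

Regard $z$ as a parameter, and write
$\oint A\,\Theta^{-s}dy\wedge d\theta=I(A)$. Integration by parts in
\eqref{laplace} shows that $\oint d(\Theta^{-s}\eta)=0$ for every germ of
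holomorphic $(2n-1)$-form $\eta$. By Cartan's formula, $\oint$ vanishes
on Lie derivatives along holomorphic vector fields tangent to the fibres
$z=\mathrm{const}$. Clearly $\oint$ commutes with $\de/\de z_i$ at fixed
$(y,\theta)$. Hence it commutes with $\de/\de z_i$ at fixed $(x,w)$, as
the two fields differ by a field tangent to the fibres. By \eqref{JH} and
\eqref{jac},
\[
B(u,v)f=\oint u(z,w)H(z,w)^s\;v(x,w)H(x,w)^{-s-c}\,f(x)\,dx\wedge dw,
\]
where $u$ and $v$ are regarded as functions on $X$. Differentiation in
$z_i$ gives (a). The derivative of the integrand in $x_i$ is annihilated
by $\oint$, and this gives (b).

To prove (c), first set $z=0$. Then $y=x$, $\xi=w$ and $\Theta=H(x,w)$.
By \eqref{normal}, the contour $w=\bar x$ has the form
$\theta=\bar y+O(|y|^3)$. Along the linear homotopy to the contour
$\theta=\bar y$ we have $|\Theta|\geq1+|y|^2/2$ for small $y$. By Stokes'
theorem, the integrals over the two contours differ by an exponentially
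small term. So $(B(u,1)f)(0)$ is the asymptotic expansion, for
$s=m\to\infty$, of
\begin{equation}\label{real}
\int_{\C^n}u(0,\bar x)\,f(x)\,H(x,\bar x)^{-m}\,dV(x).
\end{equation}
Here the region $|x|\geq\varepsilon$ contributes an exponentially small
term. This follows from \eqref{strict}, because $H(x,\bar x)^{-1}=\psi_p$
and every polynomial is bounded by a multiple of a power of
$\psi_p^{-1}$.

For large $m$ the polynomial $f$ represents a holomorphic section of
$L^m$. Differentiate its reproducing formula at $z=0$, using
\eqref{kernel} and $H(0,w)=1$. We find that \eqref{real} equals
$\de^\beta f(0)$ when $u=(\delta+m\xi)^\beta P_m$. By (a), this says that
$\de^\beta(B(P_s,1)f)(0)=\de^\beta f(0)$ for all $\beta$. Hence
$B(P_s,1)f=f$.
\end{proof}

\section{The divisor of $H$}\label{sec3}

We now drop the Einstein assumption. Write
$\operatorname{div}H=\sum_{i=1}^rk_iY_i$, where the $Y_i$ are distinct
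prime divisors of $M\times\bar M$, and let $Y_{i,p}\subset M$ be the
restriction of $Y_i$ to $M\times\{\bar p\}$. By Theorem \ref{main}(ii)
and the exact sequence of Borel--Moore homology,
\begin{equation}\label{homology}
H_l(Y_p,\Z)\cong H_l(M,\Z),\qquad l\leq2n-2 .
\end{equation}

\begin{lem}\label{factor}
There are globally generated line bundles $L_1,\dots,L_r$, whose classes
form a basis of $H^2(M,\Z)$, and sections $H_i$ of $L_i\boxtimes\bar L_i$,
positive on the diagonal, such that $\operatorname{div}H_i=Y_i$,
$L=\bigotimes L_i^{k_i}$ and $H=\prod H_i^{k_i}$. For general $p$ each
$Y_{i,p}$ is reduced and irreducible.
\end{lem}

\begin{proof}
Since $M$ is rational, line bundles on $M$ are determined by their Chern
classes, and $\mathcal O(Y_i)=L_i\boxtimes L_i'$ for some $L_i,L_i'$. The
divisor $Y_i$ misses the diagonal. So $c_1(L_i)+c_1(L_i')=0$, that is,
$L_i'=\bar L_i$. In particular $L_i$ is nontrivial. Also $Y_{i,p}$ is a
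member of $|L_i|$ not containing $p$, so $L_i$ is globally generated.

By \eqref{homology}, the components of $Y_p$ form a basis of $H^2(M,\Z)$.
For general $p$ the divisors $Y_{i,p}$ are reduced and have no common
component. Since $Y_i$ is irreducible, monodromy permutes the components
of $Y_{i,p}$ transitively, so they are homologous. Hence there is only
one, and the $L_i$ form a basis.

The involution $(p,\bar q)\mapsto(q,\bar p)$ permutes the $Y_i$ and
preserves their classes, so it preserves each $Y_i$. Thus a constant
multiple of an equation of $Y_i$ is real on the diagonal. It has no zeros
there, so it can be taken positive. A final rescaling gives
$H=\prod H_i^{k_i}$.
\end{proof}

For the rest of the section let $n=2$. The $L_i$ are nef and linearly
independent, so the Hodge index theorem gives
\begin{equation}\label{hodge}
L_i\cdot L_l>0\qquad(i\neq l).
\end{equation}
If $L_i^2=0$, then $L_i$ is pulled back from a curve by a morphism $f_i$
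with connected fibres. The curve is $\CP^1$ because $M$ is rational, and
$L_i=f_i^*\mathcal O(1)$ because $L_i$ is primitive. Then $H_i$ comes
from a positive definite Hermitian form on $\C^2$. After composing $f_i$
with an automorphism of $\CP^1$, we have, in a suitable frame,
\begin{equation}\label{pencil}
H_i(p,\bar q)=1+f_i(p)\ov{f_i(q)} .
\end{equation}

The next lemma is a complexified version of the scaling method of several
complex variables.

\begin{lem}\label{scaling}
Let $n=2$.
\begin{itemize}
\item[(a)] If $L_i^2>0$, then no $a_j$ has a pole along $Y_i$, and
$P_s|_{Y_i}=(s+1/k_i)(s+2/k_i)$.
\item[(b)] If $L_i^2=L_l^2=0$ for some $l\neq i$, then no $a_j$ has a
pole along $Y_i$.
\end{itemize}
\end{lem}

\begin{proof}
By Lu's theorem and analytic continuation, $a_j$ is given on $\{J\neq0\}$
by a universal polynomial in $J^{-1}$ and the mixed derivatives of
$\log H$. This expression is a sum of complete contractions of tensors.
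So it is invariant under independent changes of the coordinates $z$ and
$w$, and under adding functions of $z$ alone or of $w$ alone to $\log H$.
If $a_j$ had a pole along $Y_i$, then $|a_j|$ would tend to infinity at a
general point of $Y_i$. It therefore suffices to find a path to such a
point along which $a_j$ has a finite limit.

(a) Near a general point of $Y_i$ write $H=\rho^{k_i}$. Both $\de_z\rho$
and $\de_w\rho$ are nonzero, since $Y_i$ dominates both factors. Choose
centred coordinates with $\rho(z,0)=z_1$ and $\rho(0,w)=w_1$. Give
$z_1,w_1$ weight $2$ and $z_2,w_2$ weight $1$. Then
\[
\rho=\rho_0+(\text{terms of weight}\geq3),\qquad
\rho_0=z_1+w_1+\mu z_2w_2 .
\]
We claim that $\mu\neq0$ at a general point. The curves
$\{\rho(\cdot,w)=0\}$ through $z=0$ are those with $w_1=0$, and $\mu$ is
the derivative in $w_2$ of the ratio $\rho_{z_2}/\rho_{z_1}$, which
determines their tangent direction at $z=0$. If $\mu$ vanished on an open
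subset of $Y_i$, the curves $Y_{i,q}$ would locally be integral curves of
a single field of directions. Those through a given point would then
coincide locally, hence globally by irreducibility. So the morphism
$\bar M\to|L_i|$, $\bar q\mapsto Y_{i,q}$, would not be generically
finite. But it pulls $\mathcal O(1)$ back to $\bar L_i$, and $L_i^2>0$.
This proves the claim.

Let $\tau_\varepsilon$ be the weighted dilation. Then
$\varepsilon^{-2}\rho\circ\tau_\varepsilon\to\rho_0$ locally uniformly as
$\varepsilon\to0$. Now $\rho_0$ is a nondegenerate bilinear form in
$(1,z)$ and $(1,w)$. After a projective change of $w$, and up to a factor
depending only on $w$, it equals $1+z\cdot w$. Hence, where
$\rho_0\neq0$, the function $a_j\circ\tau_\varepsilon$ converges to the
$j$-th coefficient of $(\CP^2,k_ig_{FS})$. The distortion function of
that manifold is $(m+1/k_i)(m+2/k_i)$, and (a) follows.

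(b) A general point of $Y_i$ lies on a surface
$F\times\bar F'\subset Y_i$, where $F,F'$ are smooth fibres of $f_i$, and
this surface lies in no other $Y_t$. By \eqref{pencil} there are centred
coordinates, with $z_1$ and $w_1$ pulled back from the base, in which
$H=(z_1+w_1)^{k_i}G$ and $G(0,0)\neq0$. Dilate only $z_1$ and $w_1$. Up to
additive constants, $\log H$ converges to
\[
k_i\log(z_1+w_1)+\log G(0,z_2,0,w_2).
\]
It is enough to show that the mixed Hessian of this limit is generically
nondegenerate, that is, that $\de_{z_2}\de_{w_2}\log G$ does not vanish
identically on $F\times\bar F'$. This is the local expression of the
meromorphic form $\de_z\de_w\log\prod_{t\neq i}H_t^{k_t}$ on
$F\times\bar F'$. By \eqref{hodge}, $f_l$ is nonconstant on $F$ and on
$F'$. By \eqref{pencil}, $H_l$ therefore vanishes on an irreducible curve
in $F\times\bar F'$ which dominates both factors. The form has a double
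pole along this curve, so it is not zero.
\end{proof}

\section{The proofs of Theorem \ref{einstein} and Theorem \ref{class}}
\label{sec4}

The operators \eqref{B} become differential operators of finite order in
positive characteristic. The use of such reductions for questions on the
Weyl algebra is familiar from Tsuchimoto \cite{Ts} and from Belov-Kanel
and Kontsevich \cite{BK}.

\begin{proof}[Proof of Theorem \ref{einstein}]
A regular quantization has finite expansion by Riemann--Roch. Conversely,
assume \eqref{finite} and keep the notation of Section \ref{sec2}. In
view of Lemma \ref{iso}, we only have to show that the polynomials
$a_j\in\Lambda[z,\xi]$ are constant. Since $\Lambda$ is a finitely
generated domain, its maximal ideals have finite residue fields and zero
intersection. So it suffices to show that the $a_j$ are constant over
each residue field $\kappa$. Let $\ell$ be the characteristic of
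$\kappa$.

Let $\mathcal A=\kappa(s)\langle z_1,\dots,z_n,\de_1,\dots,\de_n\rangle$
be the abstract Weyl algebra over $\kappa(s)$, with basis
$z^\beta\de^\alpha$. Its associated graded ring for the total degree is a
polynomial ring, so its units are the nonzero elements of $\kappa(s)$.
Let $W\mapsto W^\dagger$ be the anti-involution fixing $\kappa(s)$ and
the $z_i$ and sending $\de_i$ to $-\de_i$. For $t\in\kappa(s)$, let
$\mathcal R_t$ be the $\mathcal A$-module $\kappa(s)[z,\xi]$ on which
$z_i$ acts by multiplication and $\de_i$ acts by $\delta_i+t\xi_i$.

Reduce \eqref{B} to $\kappa$. The integer $(\alpha+\beta)!/\alpha!$ is
divisible by $\beta!$, so only the terms with all $\beta_i<\ell$ survive.
For each $\beta$ only finitely many $A_{\beta,\gamma}$ are nonzero,
because $uv^+\mathcal J\in\Lambda[z,\theta][[y]]$. The sum is therefore
finite, and it defines an element of $\mathcal A$; here $\kappa(s)$ is
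embedded in $\kappa((s^{-1}))$. Extending scalars, we obtain a
$\kappa(s)$-bilinear map
\[
B:\mathcal R_s\times\mathcal R_{-s-c}\to\mathcal A .
\]
Proposition \ref{pairing} consists of identities between coefficients in
$\Lambda[z]((s^{-1}))$, so it survives the reduction. Thus, for
$W,W'\in\mathcal A$,
\begin{equation}\label{bimod}
B(Wu,W'v)=W\,B(u,v)\,W'^{\,\dagger},\qquad B(P_s,1)=1 .
\end{equation}

Next we check that
\begin{equation}\label{nondeg}
B(u,v)\neq0\qquad\text{whenever }u\neq0\text{ and }v\neq0 .
\end{equation}
We may assume that $u$ and $v$ are polynomials in $s$, with leading terms
$u_0s^d$ and $v_0s^{d'}$. Expand in $s^{-1}$, and give $s$ and the $\de_i$
weight $1$ and the $z_i$ weight $0$. For arguments independent of $s$,
the term $(\alpha,\beta)$ of \eqref{B} has weight at most $-n-|\beta|$.
The terms with $\beta=0$ are read off from
$uv^+\mathcal J\equiv(uv)(z,\theta)\pmod y$. So the part of $B(u,v)$ of
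weight $d+d'-n$ is
\[
s^{d+d'-n}\,(u_0v_0)(z,\de/s),
\]
with the $z_i$ written on the left. This is nonzero, which proves
\eqref{nondeg}.

Let $u\in\mathcal R_s$ and $W=B(u,1)$. Then $B(u-WP_s,1)=0$ by
\eqref{bimod}, so $u=WP_s$ by \eqref{nondeg}. In particular
\begin{equation}\label{gen1}
1=W_1P_s\quad\text{in }\mathcal R_s,\qquad\text{for some }
W_1\in\mathcal A.
\end{equation}
In the same way, every $v\in\mathcal R_{-s-c}$ equals
$B(P_s,v)^\dagger\cdot1$. So $1$ generates $\mathcal R_{-s-c}$. Applying
the automorphism $s\mapsto-s-c$ of $\kappa(s)$, we see that $1$ also
generates $\mathcal R_s$. Hence
\begin{equation}\label{gen2}
P_s=W_2\cdot1\quad\text{in }\mathcal R_s,\qquad\text{for some }
W_2\in\mathcal A.
\end{equation}
From \eqref{gen1} and \eqref{gen2} we get $W_2W_1P_s=P_s$. Applying
$B(\cdot,1)$ gives $W_2W_1=1$. Degrees add in $\mathcal A$, so
$W_2\in\kappa(s)$. By \eqref{gen2}, $P_s\in\kappa(s)$, that is, all the
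$a_j$ are constant over $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
In cases (a)--(c) a compact simply connected group acts transitively on
$(M,g)$, and the action lifts to $(L,h)$. So the quantization is regular
and the expansion is finite. Conversely, assume \eqref{finite} and keep
the notation of Section \ref{sec3}.

\smallskip\noindent
\textbf{Projective spaces and quadrics.}
If $M=\CP^n$, Lemma \ref{factor} gives $H=H_1^k$, where $H_1$ is a
positive definite Hermitian form on $\C^{n+1}$. This is case (a).

Let $M=\{Z\cdot Z=0\}\subset\CP^{n+1}$ with $n\geq3$. Again $H=H_1^k$,
where now $H_1=Z\cdot T\bar Z'$ for some matrix $T$. The complement of a
smooth hyperplane section of $M$ is homotopy equivalent to $S^n$. So by
Theorem \ref{main}(ii) every $Y_p$ is cut out by a tangent hyperplane.
This means that $T$ sends nonzero isotropic vectors to nonzero isotropic
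vectors. It thus induces a finite, hence surjective, self-map of the
quadric. Therefore $T$ is invertible, and $H_1$ differs from the standard
kernel $Z\cdot\bar Z'$ by an automorphism of the factor $\bar M$.
Equation \eqref{ke} is invariant under such automorphisms, so $g$ is
Einstein. On a Fano manifold, a \K--Einstein metric in a given class is
unique up to automorphisms \cite{BM}. This gives case (c).

\smallskip\noindent
\textbf{Surfaces: the quantization is regular.}
Let $n=2$. Suppose first that the number of indices $i$ with $L_i^2=0$ is
not exactly one. By Lemma \ref{scaling} the $a_j$ have no poles on
$M\times\bar M$, so they are constant.

Suppose next that $L_1^2=0$ and $L_i^2>0$ for $i>1$. Then $r\geq2$, since
$L$ is ample. By Lemma \ref{scaling}(a), each $a_j$ is regular outside
$Y_1$ and constant on $Y_2\setminus Y_1$. The complement of $Y_1$ is a
union of fibres of $f_1\times\bar f_1$. These are compact and connected,
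so $a_j$ is constant on each of them. Each of them meets $Y_2$, by
\eqref{hodge}. So $a_j$ is constant in this case too.

It follows that $\frac12L^2\,P_m=\chi(M,L^m)$ for large $m$, and hence
identically in $m$. Since $M$ is rational, setting $m=0$ gives
\begin{equation}\label{volume}
L^2\,P_0=2 .
\end{equation}

\smallskip\noindent
\textbf{Surfaces: the classification.}
Suppose that $L_i^2>0$ for some $i$. Lemma \ref{scaling}(a) gives
$P_0=2/k_i^2$, so $L^2=k_i^2$ by \eqref{volume}. On the other hand
\[
L^2\geq k_i^2L_i^2+2k_i\sum_{l\neq i}k_l\,L_i\cdot L_l .
\]
By \eqref{hodge} this forces $r=1$. A rational surface with $b_2=1$ is
$\CP^2$, so we are in case (a).

Suppose finally that $L_i^2=0$ for all $i$. For $i\neq l$ the map
$(f_i,f_l):M\to\CP^1\times\CP^1$ is surjective of degree $L_i\cdot L_l$.
By \eqref{pencil}, for general $p$ the set $Y_{i,p}\cap Y_{l,p}$ is a
general fibre of this map, so it consists of $L_i\cdot L_l$ points. Now
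$H_1(Y_p,\Z)=0$ by \eqref{homology}, so two components of $Y_p$ cannot
meet in two distinct points. Hence $L_i\cdot L_l=1$ for all $i\neq l$.
The intersection form in the basis $L_1,\dots,L_r$ then has determinant
$\pm(r-1)$. It is unimodular, so $r=2$.

The morphism $(f_1,f_2)$ has degree one. It contracts no curve, because
$L$ is ample, so it is an isomorphism. By \eqref{pencil},
$\omega=k_1f_1^*\omega_{FS}+k_2f_2^*\omega_{FS}$. This is case (b).
\end{proof}

\end{document}
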